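\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\bG}{\mathbf G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
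\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Linear correspondences between semisimple theories]
{All-Genus Lifting and Classification of Linear Correspondences Between
Semisimple Cohomological Field Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a linear change of dilaton-shifted times that identifies the
genus-zero potentials of two semisimple cohomological field theories lifts to
all genera after Hodge twists. In rank $N$, it lifts if and only if it lifts
through genus $\max(1,\lfloor N/2\rfloor)$, and this bound is sharp for every
$N$. For indecomposable theories, every all-genus correspondence is a composite
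of Legendre transformations and Dubrovin almost dualities. If one of the
theories is the Gromov--Witten theory of a smooth projective variety of positive
dimension with convergent semisimple quantum cohomology, then every genus-zero
correspondence lifts, after a unique Hodge twist of the other theory. The same
statement is false for Witten's $3$-spin theory.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many identities between enumerative theories have the same form: two partition
functions coincide after a linear substitution in their dilaton-shifted times.
In genus zero, such identities often come from transformations of Frobenius
manifolds, notably Legendre transformations \cite{D96,SS} and Dubrovin's almost
duality \cite{D04}. For a semisimple cohomological field theory (CohFT), the
Givental--Teleman theorem \cite{G01,T} recovers all genera from genus zero, up
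to twists by Hodge classes. This reconstruction depends on the loop variable
$z$, which a linear change of times need not respect. It therefore does not
decide whether a genus-zero identity survives in higher genus.

Several positive cases are known. Legendre transformations were lifted to all
genera by Liu--Wang--Zhang \cite{LWZ}, Yang \cite{Y}, and Liu--Qu--Zhang
\cite{LQZ}. It is also shown in \cite{LWZ} that they account for the linear
reciprocal transformations between Dubrovin--Zhang hierarchies of Frobenius
manifolds with Euler field. In rank one, Yang and Zagier \cite{YZ} found an
infinite-dimensional group of linear substitutions preserving the genus-zero
Witten--Kontsevich potential. A special element of this group turns the whole
partition function into a cubic Hodge partition function. This Hodge--WK
correspondence is closely related to Alexandrov's comparison of the Givental and
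Virasoro groups \cite{A}.

In rank two, Liu, Yang, Zhang, and Zhou (LYZZ) \cite{LYZZ} proved genus-zero
identities between $\bP^1$ and the equivariant resolved conifold, and
conjectured them in all genera. Xiong, Yu, and Zhou \cite{XYZ} recently proved
these conjectures, with a Hodge twist in the diagonal case, by replacing the
function $x$ on a spectral curve by $\log x$. They ask whether a genus-zero
relation between two theories lifts to all genera in general, and they propose
a systematic study of such correspondences.

In this paper, we answer this question for invertible linear changes of times
between semisimple CohFTs. The answer is negative in general, but it is always
decided in finitely many genera, and it is positive for projective varieties.
We also prove a converse to the construction of \cite{XYZ}: for indecomposable
theories, the passage from $x$ to $\log x$ and the Legendre transformations
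generate all correspondences that hold in all genera.

\medskip
\noindent\textbf{Main results.}
By a \emph{theory} we mean a semisimple CohFT with unit, of rank $N$, together
with a \emph{background}. This is a point $a=a_1z+a_2z^2+\cdots$ of the
dilaton-shifted ancestor phase space $\cH_+=\bC^N[[z]]$, with $a_1$ invertible
in the Frobenius algebra. No Euler field or spectral curve is assumed. Let
$\omega_{g,n}$ be the $n$-th derivative at $a$ of the genus-$g$ ancestor
potential.

Given two theories, consider a $z$-adically continuous linear isomorphism
$\Phi$ of their phase spaces with $\Phi(a)=a'$, and the identities
\begin{equation}\label{eq:corr}
\omega_{h,n}=\Phi^*\omega'_{h,n},\qquad n\geq1,\quad 2h-2+n>0.
\end{equation}
We call $\Phi$ a \emph{correspondence} if \eqref{eq:corr} holds for $h=0$. It
\emph{holds through genus $g$} if \eqref{eq:corr} holds for all $h\leq g$.
Identities between descendant potentials, with quadratic genus-zero corrections
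as in \cite{LYZZ,XYZ}, are reduced to this form in Lemma~\ref{lem:descendant}.

A \emph{Hodge twist} replaces the $R$-matrix of a theory by
$R(z)\exp(\sum_{k\ge1}D_kz^{2k-1})$, where the $D_k$ are constant diagonal
matrices. The matrix $D_k$ inserts the class $\ch_{2k-1}$ of the Hodge bundle,
and it does not affect the genera below $k$. Hodge twists are exactly the
freedom in extending a semisimple CohFT from genus zero. We say that a
correspondence \emph{lifts} if it holds in all genera after Hodge twists of the
two theories.

\begin{theorem}[Lifting criterion]\label{thm:A}
Put $g_N=\max(1,\lfloor N/2\rfloor)$.
\begin{enumerate}[(i)]
\item Suppose that a correspondence between theories of rank $N$ holds through
some genus $g\geq g_N$. Then it holds in all genera after Hodge twists that
involve only the classes $\ch_{2k-1}$ with $k>g$.
\item For every $N\geq1$, there is a correspondence of rank $N$ that holds
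through genus $g_N-1$ and does not lift.
\end{enumerate}
\end{theorem}

For $J\subset\{1,\dots,N\}$, let $e_J$ be the coordinate projector in the
canonical basis. We call a theory \emph{indecomposable} if, for every proper
nonempty $J$, the series $R(z)e_JR(z)^{-1}$ is not a rational function of $z$.
In particular, this excludes direct sums, whose summands could be transformed
separately.

There are two basic kinds of all-genus correspondences, defined in
Section~\ref{subsec:basic}. A \emph{Legendre transformation} changes the unit,
rescales $z$, and relabels the canonical basis. An \emph{almost duality} starts
from a \emph{conformal} theory, that is, one whose $R$-matrix satisfies the
homogeneity equation \eqref{eq:homogeneity}. It replaces the canonical
coordinates by their logarithms.

\begin{theorem}[Classification]\label{thm:B}
Every all-genus correspondence starting from an indecomposable theory is a
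composite of Legendre transformations and at most four almost dualities or
inverses of almost dualities.
\end{theorem}

\begin{theorem}[Conformal and Gromov--Witten theories]\label{thm:C}\leavevmode
\begin{enumerate}[(i)]
\item Consider an indecomposable conformal theory of rank $N\geq2$, with grading
operator $\mu$. All correspondences starting from it lift if and only if $\mu^2$
is not a scalar or $\mu^2=\frac14I$. In that case, each of them holds in all
genera after a unique Hodge twist of the second theory alone. This twist is
trivial if the second theory is conformal.
\item Let $X$ be a connected smooth projective variety of positive dimension
whose big quantum product converges near the large radius limit. At any
semisimple point near this limit, the Gromov--Witten theory of $X$ is
indecomposable, and all correspondences starting from it lift as in (i).
\item Witten's $3$-spin theory, at any semisimple point, admits a correspondence
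that does not lift.
\end{enumerate}
\end{theorem}

\begin{remark}
For $X=\bP^1$, Theorem~\ref{thm:C} shows that the genus-zero identities of LYZZ
must lift, with unique twists on the conifold side. These twists were determined
in \cite{XYZ}. By uniqueness, the twist in the diagonal case cannot be omitted.
In rank one, the only conformal $R$-matrix is $R=1$. Theorem~\ref{thm:B} then
says that the Hodge--WK correspondence and rescalings generate all rank-one
correspondences that hold in all genera.
\end{remark}

\medskip
\noindent\textbf{Outline of the proof.}
The proof has three steps.

\medskip
\noindent\textit{1. Symmetries of the point theory.}
By the Givental--Teleman formula, a correspondence is a linear symplectic
symmetry of a product of $N$ point theories. We determine all such symmetries
through each genus $g$. They are the coordinate changes on $N$ formal discs,
composed with symplectic pseudo-differential operators of the form
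$1+O(\partial_x^{-2g-1})$.

\medskip
\noindent\textit{2. The symmetry algebra of an $R$-matrix.}
The operator $z^{-1}$ of the second theory becomes a diagonal first-order
pseudo-differential operator $P$ such that $RPR^{-1}$ is a differential
operator. These operators form a Lie algebra. The correspondence holds through
genus $g$ only if $P$ is a vector field modulo terms of order $-2g-1$. It lifts
exactly when a Hodge twist conjugates $P$ into a vector field.

\medskip
\noindent\textit{3. Finiteness and rigidity.}
Agreement in genus one makes the relevant Lie algebra finite-dimensional. A
noncommutative determinant shows that a nonzero component of any of its elements
has order at least $1-N$. This gives the bound $\lfloor N/2\rfloor$. Once both
constraints apply, a short cocycle computation removes all lower-order terms.

\subsection*{Overview of the paper}
Section~\ref{sec:theories} recalls Givental's formalism and relates descendant
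and ancestor correspondences. Section~\ref{sec:point} determines the symmetries
of the point theory. Section~\ref{sec:algebra} introduces the symmetry algebra
and establishes its basic properties. Section~\ref{sec:proof} proves the three
theorems. Section~\ref{sec:conclusion} discusses what remains open.

\section{Semisimple theories and their correspondences}\label{sec:theories}

In this section, we fix conventions for quantization and describe a theory by
its $R$-matrix and background. We then compare descendant and ancestor changes
of times.

\subsection{Quantization}

We follow \cite{G01}. Let $\cH=\bC^N((z))=\cH_+\oplus\cH_-$, where
$\cH_-=z^{-1}\bC^N[z^{-1}]$, with the symplectic form
\[
\langle f,g\rangle=\Res_{z=0}f(-z)^Tg(z)\,dz.
\]
All operators are $z$-adically continuous, and $A^\dagger$ denotes the adjoint
for this form. We call $A$ \emph{skew} if $A^\dagger=-A$. Let $G$ be the group
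of symplectic automorphisms $T$ with $T\cH_+=\cH_+$. Throughout, we write
\[
p=z^{-1}.
\]

Write $f=\sum q_kz^k+\sum\xi_k(-z)^{-k-1}$. Continuous linear functions $\ell$
on $\cH$ act on $\cP=\bC[q^i_k][\hbar^{\pm1}]$ by $\hat q=q$ and
$\hat\xi=\hbar\,\partial/\partial q$. For skew $A$, let $\hat A$ be the normally
ordered quantization of $\langle Af,f\rangle/2\hbar$. For $T\in G$, let $\hat T$
be the unique $\bC[\hbar^{\pm1}]$-linear operator with $\hat T1=1$ and
$\hat T\hat\ell=\widehat{\ell\circ T^{-1}}\,\hat T$. It has the form
\[
(\hat TF)(q)=(e^{\hbar\Delta_T/2}F)(T^{-1}q),
\]
where $\Delta_T$ is a second-order operator with constant coefficients. The map
$T\mapsto\hat T$ is a homomorphism. An operator commuting with all $\hat\ell$ is
a scalar, so
\begin{equation}\label{eq:metaplectic}
\hat T\hat A\hat T^{-1}=\widehat{TAT^{-1}}+\mathrm{const},\qquad
[\hat A,\hat B]=\widehat{[A,B]}+\mathrm{const}.
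\end{equation}

A background is a vector $s\in z\cH_+$ whose coefficient $s_1$ has no zero
component. Let $\cP_s$ be the completion of $\cP$ for the grading
$\deg(q-s)=1$, $\deg\hbar=2$. A \emph{stable series} at $s$ is an element
\[
Z=\exp\sum_{n\geq1,\ 2g-2+n>0}\frac{\hbar^{g-1}}{n!}\,
\omega_{g,n}(q-s,\dots,q-s)\in\cP_s,
\]
where each symmetric form $\omega_{g,n}$ depends on finitely many coordinates.
We write $Z\equiv_gZ'$ if the forms of genus at most $g$ agree. We write
$O(\hbar^g)$ for an element containing only powers $\hbar^k$ with $k\geq g$.

The operator $\hat T$ preserves degrees and extends to a map
$\cP_s\to\cP_{Ts}$. By Wick's theorem, $\hat TZ$ is again a stable series, up to
a factor in $1+\hbar\bC[[\hbar]]$ that we discard. Its forms are finite sums
over connected stable graphs, so $\hat T$ preserves the relation $\equiv_g$.
The same expansion with one distinguished vertex gives
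\begin{equation}\label{eq:marked}
\hat T\bigl(O(\hbar^g)\,Z\bigr)=O(\hbar^g)\,\hat TZ.
\end{equation}
Indeed, a connected graph has at least as many edges as ordinary vertices.

\subsection{The Givental--Teleman formula}

Let $Z^{\pt}_s$ be the stable series obtained by expanding the product of $N$
Witten--Kontsevich partition functions at the background $s$. By the dimension
constraint and the dilaton equation, its coefficients are polynomials in
$1/s^i_1$ and $s^i_k$, $k\geq2$. The usual differential equations for the point
theory therefore hold at every background.

The genus-zero part $F_0$ defines a formal Lagrangian submanifold
$\xi=\partial F_0/\partial q$. By \cite{G04}, its points and the tangent spaces
at these points are
\begin{equation}\label{eq:cone}
e^{-up}v\qquad\text{and}\qquad e^{-up}\cH_+.
\end{equation}
Here $u$ is a formal diagonal matrix, and $v$ lies in the formal neighborhood
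of $s$ in $z\cH_+$.

Identify the state space of a semisimple CohFT with $\bC^N$ by means of the
normalized canonical basis. By the Givental--Teleman theorem
\cite{G01,T,PPZ}, there is a series $R(z)=I+R_1z+\cdots$ with
$R(-z)^TR(z)=I$ such that the ancestor partition function at the background $a$
is
\begin{equation}\label{eq:GT}
\hat R\,Z^{\pt}_{R^{-1}a}.
\end{equation}
Conversely, every such $R$ comes from a CohFT, whose unit $\mathbf1$ can be any
vector with nonzero components. In dilaton-shifted variables the unit enters
only through the standard background $a=-z\mathbf1$. We therefore identify a
theory with the pair $(R,a)$. Other backgrounds correspond to other choices of
the function $y$ in topological recursion \cite{XZ}.

A Hodge twist replaces $(R,a)$ by $(RD,a)$, where $D(z)$ is diagonal, $D(0)=I$,
and $D(-z)D(z)=I$.

\subsection{Descendant changes of times}

Suppose that two descendant potentials are compared through an affine change of
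times $t\mapsto t'(t)$. Let $V$ be the space of finitely supported variations
$\delta t$ of a base point, and let $S,S'$ be the calibrations at the associated
primary points. By the ancestor--descendant formula \cite{G01}, the stable
derivatives of the two potentials with respect to $t$ are
$\alpha^*\omega_{g,n}$ and $\alpha'^*\omega'_{g,n}$, where
\[
\alpha(\delta t)=[S\,\delta t]_+,\qquad \alpha'(\delta t)=[S'\,\delta t']_+.
\]
The map $\alpha$ has dense image. We regard the change of times as invertible if
$\alpha'$ also has dense image. For the LYZZ transformations, this follows from
\cite[Section 5.3]{XYZ}.

\begin{lemma}\label{lem:descendant}
Let $\alpha,\alpha'$ be linear maps with dense images from a vector space $V$ to
the phase spaces of two theories. Suppose that
$\alpha^*\omega_{0,n}=\alpha'^*\omega'_{0,n}$ for all $n\geq3$. Then the ranks
agree, and there is a unique correspondence $\Phi$ with $\alpha'=\Phi\alpha$.
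For each $(g,n)$, one has $\alpha^*\omega_{g,n}=\alpha'^*\omega'_{g,n}$ if and
only if $\omega_{g,n}=\Phi^*\omega'_{g,n}$.
\end{lemma}

\begin{proof}
Suppose that $v\in\cH_+$ satisfies $\omega_{0,n}(v,\cdot,\dots,\cdot)=0$ for all
$n\geq3$. Then $v$ lies in every tangent space $Re^{-up}\cH_+$ of the Lagrangian
submanifold of the theory. Hence $p^kR^{-1}v\in\cH_+$ for all $k$, and $v=0$.
The linear forms $\omega_{0,n}(\cdot,v_2,\dots,v_n)$ therefore span the
continuous dual of $\cH_+$. By density, we may take the $v_j$ in $\alpha(V)$.

It follows that $\alpha^*$ and $\alpha'^*$ embed the two continuous duals onto
the same subspace of $V^*$. Transposition gives a continuous isomorphism $\Phi$
with $\alpha'=\Phi\alpha$. Uniqueness and the last assertion follow from
density. The ranks agree because the radical of $\omega_{0,3}$ has codimension
$N$. Finally, the dilaton equation gives
$\omega_{0,n+1}(a,\cdot,\dots,\cdot)=(2-n)\omega_{0,n}$ for $n\geq2$. Thus
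$\Phi(a)-a'$ annihilates all the forms $\omega'_{0,n}$, and so it is zero.
\end{proof}

For $g\geq2$, the dilaton equation also recovers the value of the potential at
$a$ from $\omega_{g,1}$. An all-genus correspondence thus identifies the
descendant potentials up to quadratic terms in genus zero and a constant in
genus one.

\section{Pseudo-differential operators and the point theory}\label{sec:point}

In this section, we determine the linear symplectic transformations that
preserve $Z^{\pt}$ through a given genus.

\subsection{Pseudo-differential operators}

On $\bC((z))$, define
\[
y\,z^k=(k+1)z^{k+1},\qquad x=y+\tfrac12z.
\]
Then $[p,x]=[p,y]=1$, $p^\dagger=-p$, $y^\dagger=y$, and
$xp=z\partial_z+\frac12$. Let $\cE^l$ be the space of operators
\[
\sum_{r\leq l}b_r(y)p^r,\qquad b_r\in\bC[[y]].
\]
They act on $\bC((z))$, because $y^jp^r$ raises the degree in $z$ by $j-r$. The
largest $r$ with $b_r\neq0$ is the \emph{order}, and this $b_r$ is the
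\emph{symbol}. Using $x$ in place of $y$ changes neither of them. A nonzero skew
operator has odd order.

Let $\fv=\{f(x)p:f\in\bC[[x]]\}$. Its elements are skew, and we call them
\emph{vector fields}. The formal identity $x=p^{1/2}yp^{-1/2}$ gives
\begin{equation}\label{eq:vector-field}
f(x)p=p^{1/2}f(y)p^{1/2}
=f(y)p+\tfrac12f'(y)-\tfrac18f''(y)p^{-1}+\cdots.
\end{equation}
We shall often use the commutator
\begin{equation}\label{eq:commutator}
[f(x)p,\;b(x)p^r]=(fb'-rf'b)\,p^r+\text{lower-order terms}.
\end{equation}
Define Lie algebras
\[
\fa_g=\fv\oplus\{A\in\cE^{-2g-1}:A^\dagger=-A\},\qquad \fa_\infty=\fv.
\]
Thus $\fa_0$ consists of all skew elements of $\cE^1$. We write $\fa_g^N$ for
the diagonal operators on $\cH$ with entries in $\fa_g$. For $P\in\fa_0^N$, let
$\sigma(P)=\diag(f_1,\dots,f_N)$ be the coefficient of $p$. Then
$P\mapsto\sigma(P)\partial_x$ is a homomorphism of Lie algebras. We call $P$
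\emph{regular} if $f_i(0)\neq0$ for all $i$.

As in topological recursion \cite{DOSS,KSo}, identify $\bC((z))$ with the odd
Laurent series in $\zeta$ by $z^k\mapsto\zeta^{2k+1}/(2k+1)!!$. Then
$x=\zeta^2/2$, $p=\partial_x$, and $\langle f,g\rangle=\Res g\,df$. The group
$\cG_\infty$ of odd formal changes of the coordinate $\zeta$ therefore acts
symplectically. It preserves each $z^k\bC[[z]]$, and it normalizes $\fv$ and
each $\cE^l$. Put
\[
\cG_g=\{KC:\ C\in\cG_\infty,\ K\in1+\cE^{-2g-1},\ K^\dagger K=1\}.
\]
This is a group normalizing $\fa_g$. The factorization $KC$ is unique, since a
coordinate change in $1+\cE^{-1}$ fixes $x$ and hence equals $1$. Let
$\bG_g\subset G$ be generated by $(\cG_g)^N$ and the permutation matrices. Its
elements send backgrounds to backgrounds, and $\bigcap_g\bG_g=\bG_\infty$.

The next lemma is a version of Schur's normal form.

\begin{lemma}\label{lem:normal}
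Let $0\leq g\leq\infty$. For every regular $P\in\fa_g^N$, there is $T\in\bG_g$
with $T^{-1}pT=P$.
\end{lemma}

\begin{proof}
We may assume $N=1$. Taking $\int_0^xdx/f$ as the new coordinate reduces to the
case $P=p+O(p^{-2g-1})$. Suppose that $P-p$ has order $r$ and symbol $b$. Then
$r$ is odd, so there is a skew $A$ of order $r$ whose symbol is a primitive of
$b$. The operator $e^APe^{-A}-p$ has smaller order. The product of the
successive conjugations converges in $1+\cE^{-2g-1}$.
\end{proof}

\subsection{Quadratic constraints}

For a stable series $Z$ and finite $g$, set
\[
\Ann_g(Z)=\{A\text{ skew}:\ Z^{-1}\hat AZ\in\bC[[\hbar]]+O(\hbar^g)\}.
\]
This space depends only on the class of $Z$ for $\equiv_g$. By
\eqref{eq:metaplectic} and \eqref{eq:marked},
\begin{equation}\label{eq:transport}
\Ann_g(\hat TZ)=T\Ann_g(Z)T^{-1}.
\end{equation}
If $B\in\Ann_0(Z)$, the Leibniz rule gives $\hat B(O(1)Z)=O(1)Z$. Consequently,
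\begin{equation}\label{eq:bracket}
[\hat A,\hat B]Z=O(\hbar^g)Z\qquad\text{for }A,B\in\Ann_g(Z),
\end{equation}
and $\Ann_g(Z)$ is a Lie algebra. It is also closed under sums $\sum_jA_j$ in
which $A_j$ raises the degree in $z$ by at least $j$. Indeed, each homogeneous
part of $Z$ involves finitely many variables, so it is killed by $\hat A_j$ for
large $j$.

We use two classical facts about $Z=Z_s^{\pt}$ for $N=1$.
\begin{enumerate}[(a)]
\item The Virasoro operators $L_m=-\widehat{x^{m+1}p}+\delta_{m0}/16$,
$m\geq-1$, satisfy $[L_m,L_n]=(m-n)L_{m+n}$ and annihilate $Z$ \cite{K,G01}.
\item The series $Z^{-1}\widehat{z^{2k-1}}Z$ is a nonzero multiple of the
generating series of $\psi$-integrals with one insertion of
$\ch_{2k-1}(\mathbb E)$, where genus $h$ has weight $\hbar^{h-1}$ \cite{FP,G01}.
\end{enumerate}
The class $\ch_{2k-1}(\mathbb E)$ vanishes in genus $h<k$. In genus $k$ it is a
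nonzero multiple of $\lambda_k\lambda_{k-1}$, and
$\int_{\overline{\mathcal M}_{k,1}}\psi^{k-1}\lambda_k\lambda_{k-1}\neq0$; see
\cite{F,FP}. By the dimension constraint and the dilaton equation, the
$q_{k-1}$-derivative at $s$ of the genus-$k$ term in (b) is a nonzero multiple
of $s_1^{1-2k}$. Therefore
\begin{equation}\label{eq:Hodge}
z^{2k-1}\in\Ann_g(Z_s^{\pt})\quad\Longleftrightarrow\quad k>g
\qquad(k\geq1).
\end{equation}

\begin{proposition}\label{prop:ann}
For every $g\geq0$ and every background $s$, one has $\Ann_g(Z_s^{\pt})=\fa_g^N$.
\end{proposition}

\begin{proof}
We first treat $g=0$. A skew operator $A$ lies in $\Ann_0$ exactly when
$\langle Af,f\rangle$ vanishes on the submanifold \eqref{eq:cone}. Since
$(z\cH_+)^\perp=z^{-1}\cH_+$, this means that every Taylor coefficient in $u$ of
$e^{up}Ae^{-up}$ maps $z\cH_+$ into $z^{-1}\cH_+$. Elements of $\fa_0^N$ have
this property.

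Conversely, assume that $A$ has it. For $i\neq j$, the operator $p^kA_{ij}p^l$
maps $z\bC[[z]]$ into $z^{-1}\bC[[z]]$ for all $k,l\geq0$. Hence $A_{ij}=0$.
For a diagonal entry, write $A_{ii}z^k=\sum_mc_m(k)z^{k+m}$, and put
$\nabla c(k)=c(k)-c(k-1)$. Then
\[
\bigl((\ad p)^jA_{ii}\bigr)z^k=\sum_m(\nabla^jc_m)(k)\,z^{k+m-j}.
\]
Thus $\nabla^jc_m(k)=0$ whenever $k\geq1$ and $j\geq k+m+2$. By Newton's
formula, $c_m$ is a polynomial of degree at most $k+m+1$ on the integers
$\leq k$. These polynomials agree for all $k\geq1$. So $c_m$ is a polynomial on
$\bZ$ of degree at most $m+2$, and it is zero if $m<-2$.

The operator $y^jp^{j-m}$ sends $z^k$ to $z^{k+m}$ times a monic polynomial in
$k$ of degree $j$. Hence $A_{ii}\in\cE^2$. Being skew, it lies in $\fa_0$.

Now let $g\geq1$. For diagonal $A$, the series $Z^{-1}\hat AZ$ is a sum of $N$
series in disjoint sets of variables, so we may assume $N=1$. By (a) and
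\eqref{eq:Hodge}, the algebra $\Ann_g$ contains $\fv$ and all $z^{2k-1}$ with
$k>g$. By \eqref{eq:commutator}, the commutators $[\fv,z^{2k-1}]$ realize every
symbol of order $1-2k$. Taking sums gives $\fa_g\subset\Ann_g$.

Suppose that the inclusion is strict. Then $\Ann_g$ contains an operator $A$ of
order $r=1-2k$ with $1\leq k\leq g$. After commuting with $p$ several times, we
may assume that its symbol $b$ satisfies $b(0)\neq0$. We can then solve
$fb'-rf'b=1$ in $\bC[[x]]$. This gives
\[
[f(x)p,A]=z^{2k-1}+A',\qquad A'\in\fa_k\subset\Ann_k.
\]
The left side lies in $\Ann_g\subset\Ann_k$. Hence $z^{2k-1}\in\Ann_k$,
contradicting \eqref{eq:Hodge}.
\end{proof}

\subsection{The symmetry group}

\begin{proposition}\label{prop:group}
Let $T\in G$, and suppose that $s$ and $s'=Ts$ are backgrounds. For
$0\leq g\leq\infty$, one has $\hat TZ_s^{\pt}\equiv_gZ^{\pt}_{s'}$ if and only
if $T\in\bG_g$.
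\end{proposition}

\begin{proof}
It suffices to treat finite $g$. Let $T\in\bG_g$ and $Z'=\hat TZ_s^{\pt}$. By
\eqref{eq:transport} and Proposition~\ref{prop:ann}, $\Ann_g(Z')$ contains
$\fv^N$. Every Virasoro operator is a multiple of a commutator of two Virasoro
operators. Hence \eqref{eq:bracket} gives $L^i_mZ'=O(\hbar^g)Z'$ for the
Virasoro operators of each of the $N$ factors.

These equations determine the forms of genus $h\leq g$. Indeed, they express
$\omega_{h,n}$, with first argument $x^{m+1}p\,e_{\{i\}}s'$, in terms of forms
of genus at most $h$ and smaller $2h-2+n$. Such arguments form a topological
basis of $\cH_+$. Thus $Z'\equiv_gZ^{\pt}_{s'}$.

Conversely, assume $\hat TZ_s^{\pt}\equiv_gZ^{\pt}_{s'}$. Then $T$ normalizes
$\fa_g^N$, so $P=T^{-1}pT$ lies in $\fa_g^N$. The space $P\cH_+=T^{-1}p\cH_+$
contains $\cH_+$ with codimension $N$. A component $P_i$ with $f_i(0)=0$ would
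preserve $\bC[[z]]$, so $P$ is regular.

By Lemma~\ref{lem:normal}, after multiplying $T$ by an element of $\bG_g$ we may
assume that $T$ commutes with $p$. Then $T\in GL_N(\bC[[z]])$. Since
$e_{\{i\}}p\in\fa_g^N$, each projector $T^{-1}e_{\{i\}}T$ is diagonal. Up to a
signed permutation, $T$ is therefore a diagonal series $D$ with $D(0)=I$.
Finally,
\begin{equation}\label{eq:twist-Euler}
D^{-1}(xp)D=xp+z\partial_z\log D
\end{equation}
lies in $\fa_g^N$. Hence $D=I+O(z^{2g+1})$, and $D\in\bG_g$.
\end{proof}

\section{The symmetry algebra of an \texorpdfstring{$R$}{R}-matrix}
\label{sec:algebra}

In this section, we attach to each $R$-matrix a Lie algebra whose regular
elements describe the correspondences starting from it. We identify the two
basic kinds of correspondences and then prove three constraints on the algebra.

\subsection{Correspondences as operators}

Define
\[
\fs_g(R)=\{P\in\fa_g^N:\ P(R^{-1}\cH_-)\subset R^{-1}\cH_-\},\qquad
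\fs(R)=\fs_0(R).
\]
These Lie algebras contain $p$. They are analogues of the Kac--Schwarz algebra
of a point of the Sato Grassmannian \cite{KaS}, and the following lemma is the
standard criterion from that theory. By a \emph{differential operator} we mean a
finite sum $\sum_{r\geq0}B_r(y)p^r$ with $B_r\in\Mat_N(\bC[[y]])$.

\begin{lemma}\label{lem:Sato}
An operator $P\in\fa_0^N$ lies in $\fs(R)$ if and only if $RPR^{-1}$ is a
differential operator. In particular, $\sigma$ is injective on $\fs(R)$.
\end{lemma}

\begin{proof}
Both $p$ and $y$ preserve $\cH_-$, and $y$ is locally nilpotent on it. Thus
differential operators preserve $\cH_-$. It remains to show that a nonzero
operator of negative order does not. Write it as $\sum_{j\geq j_0}B_j(z)y^j$,
where $B_j\in z\Mat_N(\bC[[z]])$ and $B_{j_0}\neq0$. For $v\in\bC^N$, it sends
$z^{-1-j_0}v$ to $\pm j_0!\,z^{-1}B_{j_0}(z)v\in\cH_+$, which is nonzero for a
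suitable $v$.

If $\sigma(P)=0$, then $RPR^{-1}$ is a differential operator of negative order,
and so it vanishes.
\end{proof}

Let $(R,a)$ and $(R',a')$ be theories, and let $\Phi$ be a continuous
automorphism of $\cH_+$ with $\Phi(a)=a'$. It extends uniquely to an element
$\widetilde\Phi\in G$ preserving $\cH_-$. The quantization of $\widetilde\Phi$
is the substitution $q\mapsto\Phi^{-1}q$. Put
\[
T_\Phi=R'^{-1}\widetilde\Phi R,\qquad P_\Phi=T_\Phi^{-1}pT_\Phi.
\]
Hodge twists $D,D'$ of the two theories replace $T_\Phi$ by $D'^{-1}T_\Phi D$
and $P_\Phi$ by $D^{-1}P_\Phi D$.

\begin{proposition}\label{prop:dictionary}
Let $0\leq g\leq\infty$.
\begin{enumerate}[(i)]
\item The map $\Phi$ is a correspondence holding through genus $g$ if and only
if $T_\Phi\in\bG_g$. In that case $\fs_h(R')=T_\Phi\fs_h(R)T_\Phi^{-1}$ for
$h\leq g$, and $P_\Phi$ is a regular element of $\fs_g(R)$.
\item Every regular $P\in\fs_g(R)$ equals $P_\Phi$ for some correspondence
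$\Phi$ that starts from $(R,a)$ and holds through genus $g$.
\item If $\Phi$ holds through genus $g$ and $P_\Phi\in\fv^N$, then there is a
unique Hodge twist $D'$ of the second theory after which $\Phi$ holds in all
genera. It satisfies $D'=I+O(z^{2g+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from \eqref{eq:GT}, Proposition~\ref{prop:group}, and the
identity $T_\Phi R^{-1}\cH_-=R'^{-1}\cH_-$.

For (ii), choose $T\in\bG_g$ with $T^{-1}pT=P$. The space $W=TR^{-1}\cH_-$ is
isotropic, complementary to $\cH_+$, and stable under $p$. Since
$\cH=z\cH_+\oplus zW$, the space $\cH_+\cap zW$ projects isomorphically onto
$\cH_+/z\cH_+$. Let the columns of $R'^{-1}$ be the lifts of the standard basis.
Then $R'^{-1}\cH_-\subset W$, and equality holds because both spaces are
complementary to $\cH_+$. The isotropy of $W$ gives $R'(-z)^TR'(z)=I$. Now
$R'TR^{-1}$ preserves both $\cH_+$ and $\cH_-$. Let $\Phi$ be its restriction to
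$\cH_+$, and put $a'=\Phi(a)$. Then $T_\Phi=T$.

For (iii), write $T_\Phi=KC$, where $C\in\bG_\infty$ and $K$ is diagonal with
entries in $1+\cE^{-2g-1}$. The operator $K^{-1}pK=CP_\Phi C^{-1}$ lies in
$\fv^N$ and has the same symbol as $p$. It therefore equals $p$. Thus $K$ is a
series in $z$, and $D'=K$ has the required properties. Uniqueness follows from
the uniqueness of the factorization.
\end{proof}

\subsection{Legendre transformations and almost duality}\label{subsec:basic}

An all-genus correspondence is a \emph{Legendre transformation} if $P_\Phi=cp$
for some $c\in\bC^*$. In this case $T_\Phi(z^kv)=c^{k+1/2}z^kMv$ for a signed
permutation matrix $M$. This map preserves $\cH_-$, so
$\widetilde\Phi=T_\Phi$ and $R'(z)=MR(cz)M^{-1}$. Apart from relabeling and
rescaling, the two CohFTs thus differ only in the choice of unit. This is
Dubrovin's transformation \cite{D96}, in the all-genus form of \cite{LWZ,Y}.

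We call $R$ \emph{conformal} if, for some constant diagonal matrix $U$,
\begin{equation}\label{eq:homogeneity}
z\partial_zR+z^{-1}[U,R]+\mu R=0,\qquad \mu=[R_1,U].
\end{equation}
The $R$-matrix of a homogeneous CohFT satisfies this equation, with $U$ the
multiplication by the Euler field and $\mu$ the grading operator \cite{T,PPZ}.
Put $E=(x+U)p=z\partial_z+\frac12+Up$. By Lemma~\ref{lem:Sato}, equation
\eqref{eq:homogeneity} is equivalent to $E\in\fs(R)$. It gives
\begin{equation}\label{eq:RER}
RER^{-1}=(y+U)p+\tfrac12+\mu.
\end{equation}
A scalar may be added to $U$, and $E$ is regular when $U$ is invertible. An
\emph{almost duality} is an all-genus correspondence with $P_\Phi=(x+U)p$. It
exists for each such $U$ by Proposition~\ref{prop:dictionary}(ii).

Let us check that this is Dubrovin's almost duality \cite{D04}. Let $R(u)$ be
the $R$-matrix at the nearby point with canonical coordinates
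$u=\diag(u_1,\dots,u_N)$, so that $R(U)=R$. The quantum differential equation
gives
\[
R(u)^{-1}\cH_-=e^{(u-U)p}R^{-1}\cH_-.
\]
We may take $T_\Phi$ to be the substitution $x\mapsto U(e^x-1)$. For a formal
diagonal matrix $w$, one has $e^{wp}T_\Phi=T_we^{(u-U)p}$, where $u=Ue^w$ and
$T_w$ is the substitution $x\mapsto u(e^x-1)$. Hence
$R'(w)^{-1}\cH_-=T_wR(u)^{-1}\cH_-$. In the $i$-th component, $T_w$ multiplies a
leading term $z^k$ by $u_i^{k+1/2}$. It follows that
\[
R_1'(w)_{ij}=\sqrt{u_iu_j}\,R_1(u)_{ij},\qquad i\neq j.
\]
The off-diagonal entries of $R_1$ are the rotation coefficients of the metric
$\sum du_i^2/\Delta_i$. Those of $R'_1$ are thus the rotation coefficients of
the intersection form $\sum du_i^2/(u_i\Delta_i)$ in the coordinates $\log u_i$.
These are the canonical coordinates of the dual product. So the second theory
has the Frobenius structure of the almost dual, up to a generalized Legendre
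transformation \cite{SS}. For $\bP^1$ this is the construction of \cite{XYZ},
and for a point it is that of \cite{YZ}.

\subsection{Three constraints}

\begin{lemma}\label{lem:finite}
The Lie algebra $\fs_1(R)$ has dimension at most $2N$.
\end{lemma}

\begin{proof}
Let $P=F(x)p+O(p^{-3})$ lie in $\fs_1(R)$. By \eqref{eq:vector-field}, the
coefficient of $p^{-1}$ in $RPR^{-1}$ is $-F''/8$ plus a constant-coefficient
linear expression in $F$ and $F'$. It vanishes by Lemma~\ref{lem:Sato}. Thus
$F$, and hence $P$, is determined by $F(0)$ and $F'(0)$.
\end{proof}

\begin{lemma}\label{lem:order}
If $P=\diag(P_1,\dots,P_N)\in\fs(R)$, then $\sum_{P_i\neq0}\ord P_i\geq0$.
\end{lemma}

\begin{proof}
We work over the skew field $\mathbb F=\bC((y))((p^{-1}))$. The order of the
Dieudonn\'e determinant is a homomorphism $\deg:GL_n(\mathbb F)\to\bZ$. On a
triangular matrix it is the sum of the orders of the diagonal entries. By
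Gaussian elimination, it vanishes on matrices of the form $I+O(p^{-1})$. It is
nonnegative on invertible matrices with entries in the Euclidean ring
$\bC((y))[p]$, because elementary row operations over this ring make them
triangular.

Let $J=\{i:P_i\neq0\}$. The $J\times J$ block of $RPR^{-1}$ is
\[
R_{JJ}\cdot\diag(P_i)_{i\in J}\cdot(R^{-1})_{JJ}.
\]
It is invertible, and its degree is $\sum_{i\in J}\ord P_i$. Its entries lie in
$\bC((y))[p]$ by Lemma~\ref{lem:Sato}.
\end{proof}

We recall Lie's list of the finite-dimensional subalgebras of
$\bC[[x]]\partial_x$ containing $\partial_x$. Their coefficients span one of
\begin{equation}\label{eq:Lie}
\langle1\rangle,\quad \langle1,x\rangle,\quad\langle1,e^{cx}\rangle,\quad
\langle1,x,x^2\rangle,\quad\langle1,e^{cx},e^{-cx}\rangle,\qquad c\neq0.
\end{equation}
Indeed, in dimension $d$ the vanishing orders at $0$ are $0,\dots,d-1$.
Bracketing the last two gives $2d-4\leq d-1$, so $d\leq3$. The coefficients are
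the solutions of a constant-coefficient equation of order $d$, and closure under
brackets leaves the cases above. The two-dimensional algebras are nonabelian,
and the three-dimensional ones are $\mathfrak{sl}_2$.

\begin{lemma}\label{lem:rigid}
Let $g\geq1$, and let $\fh\subset\fa_g$ be a finite-dimensional Lie subalgebra
containing $p$ on which $\sigma$ is injective. Then there is
$D\in1+z^{2g+1}\bC[[z]]$ with $D(-z)D(z)=1$ and $D^{-1}\fh D\subset\fv$.
\end{lemma}

\begin{proof}
Put $r=-2g-1$. It suffices to conjugate $\fh$ into $\fa_{g+1}$ by
$\exp(\kappa p^r)$ for some constant $\kappa$, and then iterate. Write the
element of $\fh$ with symbol $f$ as $f(x)p+\beta_fp^r+\cdots$. By
\eqref{eq:commutator},
\begin{equation}\label{eq:cocycle}
\beta_{fh'-f'h}=(f\beta_h'-rf'\beta_h)-(h\beta_f'-rh'\beta_f).
\end{equation}
Since $\beta_1=0$, this gives $\beta_{f'}=\beta_f'$. Conjugation by
$\exp(\kappa p^r)$ adds an arbitrary constant multiple of $f'$ to $\beta_f$.

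Now go through \eqref{eq:Lie}. The function $\beta_x$ is constant, and
$\beta_{e^{cx}}$ is a multiple of $e^{cx}$. We can therefore arrange
$\beta_x=0$ or $\beta_{e^{cx}}=0$, respectively. This settles the cases of
dimension at most two.

In the fourth case, $\beta_{x^2}=b$ is then constant. Applying
\eqref{eq:cocycle} to $x,x^2$ gives $b=-rb$. In the fifth case,
$\beta_{e^{-cx}}=be^{-cx}$. Applying \eqref{eq:cocycle} to $e^{cx},e^{-cx}$
gives $cb(1+r)=0$. Since $r\neq-1$, we get $b=0$ in both cases.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

In this section, we first prove the lifting criterion and its sharpness. We then
classify the all-genus correspondences. Finally, we compute $\fs(R)$ for
conformal theories and apply the result to Gromov--Witten theory.

\subsection{The lifting criterion}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Since $g\geq1$, the algebra $\fs_g(R)$ is finite-dimensional by
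Lemma~\ref{lem:finite}. Let $\fh_i\subset\fa_g$ be its projection to the $i$-th
component.

We claim that $\sigma$ is injective on $\fh_i$. Otherwise some $P\in\fs_g(R)$
has a nonzero component $P_i$ of order at most $-2g-1$. The other components
have order at most $1$. Lemma~\ref{lem:order} then gives $N-1\geq2g+1$, which
contradicts $g\geq\lfloor N/2\rfloor$.

Apply Lemma~\ref{lem:rigid} to each $\fh_i$. This gives a Hodge twist
$D=I+O(z^{2g+1})$ with $D^{-1}\fs_g(R)D\subset\fv^N$. After twisting the first
theory by $D$, the correspondence still holds through genus $g$, and
$P_\Phi\in\fv^N$. Proposition~\ref{prop:dictionary}(iii) completes the proof.
\end{proof}

\subsection{Sharpness}

For $N\geq2$, we use finite-gap solutions of the Darboux--Egorov system, of the
kind studied by Dubrovin and Krichever \cite{D90,Kr}. For even $N$, the
underlying curve is the Fermat curve.

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
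Let $N\geq2$ and $m=\lfloor N/2\rfloor$. Number the roots $b_0,\dots,b_{N-1}$ of
$p^N-p^{N-2m}$ so that $b_{N-1-j}=-b_j$. Take a vector space with basis $v_j$,
$j\in\bZ/N$, and symmetric form $(v_j,v_k)=\delta_{j+k,0}$. Define $L=Cp+B$ by
\[
Lv_j=(p+b_j)v_{j+1}.
\]
Then $C$ is symmetric, $B$ is antisymmetric, and
\[
\det(w-L)=w^N-p^N+p^{N-2m}.
\]

The eigenvalues $\epsilon_i$ of $C$ are the distinct $N$-th roots of unity.
Choose an orthonormal eigenbasis of $C$. There is a series $R_0=I+O(z)$ for
which $\Lambda=R_0^{-1}LR_0$ is diagonal. Its entries are the odd series
\[
\Lambda_i=\epsilon_ip\,(1-p^{-2m})^{1/N}
=\epsilon_ip-\frac{\epsilon_i}{N}\,p^{1-2m}+\cdots.
\]
Both $L$ and $\Lambda$ are skew, so $R_0^\dagger R_0$ commutes with $\Lambda$.
It is therefore diagonal and even in $z$. Thus $R=R_0(R_0^\dagger R_0)^{-1/2}$
is an $R$-matrix with $R\Lambda R^{-1}=L$.

By Lemma~\ref{lem:Sato}, $\Lambda$ is a regular element of $\fs_{m-1}(R)$. It
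defines a correspondence that holds through genus $m-1$. But $\Lambda$ commutes
with every Hodge twist and does not lie in $\fa_m^N$. No twists make this
correspondence hold through genus $m$.

For $N=1$, take $R=1$ and $P=f(y)p+f'(y)/2$ with $f=1+y^3$; compare \cite{YZ}.
This is a regular element of $\fs(R)$. The fields $\partial_x$ and
$x^3\partial_x$ generate an infinite-dimensional Lie algebra. By
Lemma~\ref{lem:finite}, $D^{-1}PD\notin\fs_1(D)$ for every twist $D$. The
correspondence therefore fails in genus one after any twists.
\end{proof}

\subsection{The classification}

\begin{lemma}\label{lem:embed}
If $R$ is indecomposable, then the projection of $\fs_\infty(R)$ to each
component is injective.
\end{lemma}

\begin{proof}
The kernel of the $i$-th projection is finite-dimensional and stable under
$\ad p$. If it is nonzero, it contains an eigenvector $P=Ce^{cx}p$. Here
$c\in\bC$, and $C$ is a nonzero constant diagonal matrix with $C_i=0$. The set
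$J=\{j:C_j=0\}$ is proper and nonempty. By \eqref{eq:vector-field},
\[
RPR^{-1}=e^{cy}A,\qquad A=R^{c}\,C\,p(1+c/p)^{1/2}R^{-1},
\]
where $R^c$ is obtained from $R$ by replacing $p$ by $p+c$. By
Lemma~\ref{lem:Sato}, $A$ is a polynomial in $p$.

The kernel of $A$ on $\cH$ is $Re_J\cH$. This subspace is therefore defined over
$\bC(z)$. So is its orthogonal complement for the pairing $f(-z)^Tg(z)$, which
is $R(I-e_J)\cH$. Hence the projector $Re_JR^{-1}$ is rational, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemmas~\ref{lem:finite} and~\ref{lem:embed}, the algebra $\fs_\infty(R)$ is
isomorphic to one in the list \eqref{eq:Lie}. For each regular element $P$ of
it, choose an all-genus correspondence $\Phi_P$ with operator $P$. Two all-genus
correspondences from $(R,a)$ with proportional operators differ by a Legendre
transformation. It remains to connect the regular elements $p$ and $P_\Phi$.

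Suppose that $n$ and $h$ are regular and $[n,h]=n$. The operator of
$\Phi_h\Phi_n^{-1}$ is an element $E\in\fv^N$ with $[p,E]=p$. Hence $E=(x+U)p$,
and $\Phi_h\Phi_n^{-1}$ is an almost duality.

Let $\fb\subset\fs_\infty(R)$ be a two-dimensional subalgebra, and let $n$ span
$[\fb,\fb]$. A regular element $h\in\fb\setminus\bC n$ can be scaled so that
$[n,h]=n$. Then $n$ is regular as well. Indeed, in a coordinate where
$h_i=\partial_x$, the component $n_i$ is a multiple of $e^{-x}\partial_x$, and
it is nonzero by Lemma~\ref{lem:embed}. Any two regular elements of $\fb$ are
thus connected through $n$ by at most two almost dualities or their inverses.

If $p$ and $P_\Phi$ lie in a common subalgebra of dimension at most two, we are
done. Otherwise $\fs_\infty(R)\cong\mathfrak{sl}_2$, and they lie in distinct
Borel subalgebras $\fb_1$ and $\fb_2$. Let $h$ span $\fb_1\cap\fb_2$. For each
$i$, the elements with $f_i(0)=0$ form a Borel subalgebra. It differs from
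$\fb_1$ and $\fb_2$, because $p$ and $P_\Phi$ are regular. Three distinct Borel
subalgebras of $\mathfrak{sl}_2$ intersect in zero, so $h$ is regular. We now
connect $p$ to $h$ inside $\fb_1$, and $h$ to $P_\Phi$ inside $\fb_2$.
\end{proof}

\subsection{Conformal theories}

The condition that $\mu^2$ be a scalar is familiar from the dispersionless
tri-Hamiltonian structures of Pavlov--Tsarev and Romano \cite{PT,Ro}. It also
governs the algebra $\fs(R)$.

\begin{proposition}\label{prop:conformal}
Let $R$ be conformal and indecomposable, with $N\geq2$. If $\mu^2$ is not a
scalar, then $\fs(R)=\langle p,E\rangle$. If $\mu^2=\nu I$, then
$\fs(R)=\langle p,E,Q\rangle$, where
\[
Q=(x+U)^2p+(\tfrac14-\nu)p^{-1}.
\]
\end{proposition}

\begin{proof}
Let $\fg=\sigma(\fs(R))$. It is stable under $F\mapsto F'$ and
$F\mapsto(x+U)F'-F$, which are induced by $\ad p$ and $\ad E$.

For a diagonal series $F$, let $L_F$ be the differential part of
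$RF(x)pR^{-1}$. It is skew. By Lemma~\ref{lem:Sato}, $F\in\fg$ if and only if
$R^{-1}L_FR$ is diagonal. Thus $\fg$ is the solution space of a system of linear
differential equations with constant coefficients. In particular, it is
$x$-adically closed.

We use indecomposability in the following form. If $C$ is a constant diagonal
matrix and $RCR^{-1}$ is a polynomial in $z$, then $C$ is a scalar. Indeed, the
spectral projectors of $C$ are polynomials in $C$.

\smallskip
\textit{Constants.} Suppose that $P\in\fs(R)$ has constant symbol $C$. The
injectivity of $\sigma$ gives $[p,P]=0$ and $[E,P]=-P$. Hence $P$ is a series in
$z$ with $z\partial_zP=-P$, so $P=Cp$. By Lemma~\ref{lem:Sato}, $RCR^{-1}$ is a
polynomial in $z$. Thus $C$ is a scalar.

\smallskip
\textit{Polynomials.} Write a polynomial in $\fg$ as $\sum_kC_k(x+U)^k$. Its
terms are eigenvectors of $\ad E$ with distinct eigenvalues, so each lies in
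$\fg$. Differentiating shows that each $C_k$ is a scalar.

Suppose that $(x+U)^k\in\fg$ for some $k\geq3$. Taking derivatives and brackets,
we find all powers of $x+U$ in $\fg$. By Hermite interpolation and closedness,
$\fg$ then contains the spectral projectors of $U$. So $U$ is a scalar. Then
$\mu=0$, and \eqref{eq:homogeneity} gives $R=I$, which is decomposable. The
polynomials in $\fg$ therefore lie in the span of $I$, $x+U$, and $(x+U)^2$.

\smallskip
\textit{Other elements.} Put the defining system of $\fg$ in Smith normal form
over $\bC[\partial_x]$. If $\fg$ were infinite-dimensional, one diagonal entry
would vanish, and there would be infinitely many independent polynomial
solutions. Hence $\fg$ is finite-dimensional and is spanned by elements
$e^{cx}H(x)$ with $H$ a polynomial. For $c\neq0$, the operator $\ad E$ raises
the degree of $H$. So only $c=0$ occurs.

\smallskip
\textit{The quadratic element.} Suppose that $Q=(x+U)^2p+A$ lies in $\fs(R)$,
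with $A$ of negative order. The injectivity of $\sigma$ gives $[p,Q]=2E$ and
$[E,Q]=Q$. Hence $A=Cp^{-1}$ for a constant diagonal matrix $C$. Since
$(x+U)^2p=Ep^{-1}E$, equation \eqref{eq:RER} gives, for any such $C$,
\[
R\bigl((x+U)^2p+Cp^{-1}\bigr)R^{-1}
=YpY+Y\mu+\mu Y+\bigl(\mu^2-\tfrac14+RCR^{-1}\bigr)p^{-1},
\]
where $Y=y+U$. This is a differential operator exactly when
$RCR^{-1}=\frac14-\mu^2$. By indecomposability, this holds exactly when $\mu^2$
is a scalar and $C=\frac14-\mu^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
If $\mu^2$ is not a scalar or equals $\frac14I$, then $\fs(R)\subset\fv^N$. By
Proposition~\ref{prop:dictionary}(iii), every correspondence holds in all genera
after a unique twist $D'$ of the second theory. Part (i) of that proposition
then gives $\fs(R'D')\subset\fv^N$. If $R'$ is conformal, with operator $E'$,
this algebra contains $D'^{-1}E'D'=E'+z\partial_z\log D'$. Hence $D'=I$.

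Now let $\mu^2=\nu I$ with $\nu\neq\frac14$. Choose $c$ so that $Q+cp$ is
regular, and take a correspondence with this operator. Suppose that it holds
through genus one after twists $D,D'$. Then $D^{-1}QD$ lies in $\fa_1^N$, and so
does $[p,D^{-1}QD]=2D^{-1}ED$. By \eqref{eq:twist-Euler}, $D=I+O(z^3)$. It
follows that $Q\in\fa_1^N$, which is false.
\end{proof}

For conformal $R$, the projector $\Pi=Re_JR^{-1}$ satisfies
\begin{equation}\label{eq:projector}
z\partial_z\Pi+[U/z+\mu,\Pi]=0.
\end{equation}
If $\Pi$ is rational, this equation excludes poles in $\bC^*$. Thus a rational
$\Pi$ is a polynomial in $z$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
The $3$-spin theory is conformal of rank two, and $\mu$ has eigenvalues
$\pm\frac16$ \cite{PPZ}. By part (i), it suffices to show that it is
indecomposable. Suppose that $\Pi$ is a polynomial of degree $d$. By
\eqref{eq:projector}, its leading coefficient is an eigenvector of $\ad\mu$ with
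eigenvalue $-d$. The eigenvalues of $\ad\mu$ are $0$ and $\pm\frac13$. Hence
$d=0$, and $\Pi=e_J$ commutes with $\mu$. This is impossible for $|J|=1$,
because $\mu=[R_1,U]$ is nonzero and off-diagonal.
\end{proof}

\subsection{Gromov--Witten theories}

Let $X$ be as in Theorem~\ref{thm:C}(ii). Semisimplicity implies that $X$ has no
odd cohomology \cite{HMT}. The convergence hypothesis means that the quantum
product $\star_t$ is holomorphic on a convex neighborhood $\cU\subset H^*(X)$ of
the large radius limit that is invariant under $2\pi\mathrm i\,H^2(X,\bZ)$.

Let $\phi_\alpha$ be a basis of $H^*(X)$. We use the standard properties of the
calibration $S(t,z)$; see \cite[Section 2]{I}. It is invertible and holomorphic
on $\cU\times\bC^*$, and it satisfies
\[
z\partial_\alpha S=\phi_\alpha\star_tS,\qquad
S(t+2\pi\mathrm i\gamma,z)=S(t,z)e^{2\pi\mathrm i\gamma/z}
\quad\text{for }\gamma\in H^2(X,\bZ).
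\]
As $t\in H^2(X)$ tends to the large radius limit, $S(t,z)e^{-t/z}$ tends to $I$
uniformly on $|z|=1$, and $\star_t$ tends to the cup product.

\begin{lemma}\label{lem:GW}
The $R$-matrix of $X$ at any semisimple point $v\in\cU$ is indecomposable.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the set of holomorphic maps
$\Pi:\cU\times\bC\to\operatorname{End}H^*(X)$ with $\Pi^2=\Pi$ and
\begin{equation}\label{eq:flat}
z\partial_\alpha\Pi=[\phi_\alpha\star_t,\Pi].
\end{equation}
Near $v$, the quantum differential equation has the formal solution
$\Psi Re^{U/z}$, where $\Psi$ is the matrix of normalized idempotents and $U$ is
the matrix of canonical coordinates. For $\Pi\in\mathcal Q$, the series
$M=(\Psi R)^{-1}\Pi\,\Psi R$ satisfies $z\,dM=[dU,M]$. Comparing lowest powers
of $z$ shows that $M$ is diagonal. Being idempotent, it equals some $e_J$. Thus
$\mathcal Q$ is finite.

Suppose that $\Psi Re_J(\Psi R)^{-1}$ is rational at $t=v$. By
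\eqref{eq:projector}, it is then a polynomial in $z$. Conjugation by
$S(t,z)S(v,z)^{-1}$ extends it to a solution $\Pi$ of \eqref{eq:flat} on
$\cU\times\bC^*$. The Taylor coefficients of $\Pi$ in $t-v$ are determined
recursively by \eqref{eq:flat}. They therefore agree with those of the formal
solution $\Psi Re_J(\Psi R)^{-1}$, which contain no negative powers of $z$.
Hence $\Pi$ is holomorphic at $z=0$, and $\Pi\in\mathcal Q$.

Translations by $2\pi\mathrm i\,H^2(X,\bZ)$ permute the finite set $\mathcal Q$.
So $\Pi$ is fixed by $2\pi\mathrm i\,mH^2(X,\bZ)$ for some $m\geq1$. The matrix
$\Pi_0(z)=S^{-1}\Pi S$ is independent of $t$ and commutes with all
$e^{2\pi\mathrm i m\gamma/z}$. Since cup product by $\gamma$ is nilpotent,
$\Pi_0$ commutes with it. For $t\in H^2(X)$, we obtain
\[
\Pi(t,z)=(Se^{-t/z})\,\Pi_0(z)\,(Se^{-t/z})^{-1}.
\]
In the large radius limit, this converges uniformly on $|z|=1$. By Cauchy's
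formula, $\Pi(t,0)$ converges as well. The limit is an idempotent of trace
$|J|$. By \eqref{eq:flat} at $z=0$, it commutes with all cup products. It is
therefore multiplication by an idempotent of the local ring $H^*(X)$. Hence
$|J|=0$ or $|J|=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
The theory is conformal of rank at least two, and it is indecomposable by
Lemma~\ref{lem:GW}. Put $n=\dim X$. The operator $\mu$ has eigenvalue $-n/2$ on
$H^0(X)$ and $1-n/2$ on $H^2(X)$. Thus $\mu^2$ is a scalar only if $n=1$, and
then $\mu^2=\frac14I$. Part (i) applies.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A linear correspondence between semisimple theories is governed by a first-order
matrix differential operator that the $R$-matrix diagonalizes. The terms of
order $1-2k$ in its diagonal form measure the failure of the correspondence in
genus $k$. After Hodge twists, these terms vanish either for all $k$ or not even
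for all $k\leq g_N$. When they vanish and the theory is indecomposable, only
Legendre transformations and almost dualities remain.

Two natural cases lie outside this method. Proposition~\ref{prop:group} relies
on semisimplicity, and we do not know whether a finite genus bound exists
without it. Lemma~\ref{lem:descendant} relies on invertibility, so it does not
cover linear specializations of one theory to another. It would also be
interesting to identify the Hodge twists geometrically for the almost duals of
other projective varieties, as \cite{XYZ} does for $\bP^1$.

\begin{thebibliography}{99}

\bibitem{A} A.~Alexandrov, \emph{KP integrability of triple Hodge integrals. I.
From Givental group to hierarchy symmetries}, arXiv:2009.01615.

\bibitem{D90} B.~Dubrovin, \emph{Differential geometry of strongly integrable
systems of hydrodynamic type}, Funct. Anal. Appl. \textbf{24} (1990), 280--285.

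\bibitem{D96} B.~Dubrovin, \emph{Geometry of 2D topological field theories},
arXiv:hep-th/9407018.

\bibitem{D04} B.~Dubrovin, \emph{On almost duality for Frobenius manifolds},
arXiv:math/0307374.

\bibitem{DOSS} P.~Dunin-Barkowski, N.~Orantin, S.~Shadrin, and L.~Spitz,
\emph{Identification of the Givental formula with the spectral curve topological
recursion procedure}, arXiv:1211.4021.

\bibitem{F} C.~Faber, \emph{A conjectural description of the tautological ring
of the moduli space of curves}, in Moduli of Curves and Abelian Varieties,
Vieweg, 1999, 109--129.

\bibitem{FP} C.~Faber and R.~Pandharipande, \emph{Hodge integrals and
Gromov--Witten theory}, Invent. Math. \textbf{139} (2000), 173--199.

\bibitem{G01} A.~Givental, \emph{Gromov--Witten invariants and quantization of
quadratic Hamiltonians}, Mosc. Math. J. \textbf{1} (2001), 551--568.

\bibitem{G04} A.~Givental, \emph{Symplectic geometry of Frobenius structures},
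arXiv:math/0305409.

\bibitem{HMT} C.~Hertling, Yu.~Manin, and C.~Teleman, \emph{An update on
semisimple quantum cohomology and F-manifolds}, arXiv:0803.2769.

\bibitem{I} H.~Iritani, \emph{An integral structure in quantum cohomology and
mirror symmetry for toric orbifolds}, Adv. Math. \textbf{222} (2009),
1016--1079.

\bibitem{KaS} V.~Kac and A.~Schwarz, \emph{Geometric interpretation of the
partition function of 2D gravity}, Phys. Lett. B \textbf{257} (1991), 329--334.

\bibitem{K} M.~Kontsevich, \emph{Intersection theory on the moduli space of
curves and the matrix Airy function}, Comm. Math. Phys. \textbf{147} (1992),
1--23.

\bibitem{KSo} M.~Kontsevich and Y.~Soibelman, \emph{Airy structures and
symplectic geometry of topological recursion}, arXiv:1701.09137.

\bibitem{Kr} I.~Krichever, \emph{Algebraic-geometric $n$-orthogonal curvilinear
coordinate systems and solutions of the associativity equations}, Funct. Anal.
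Appl. \textbf{31} (1997), 25--39.

\bibitem{LQZ} S.-Q.~Liu, H.~Qu, and Y.~Zhang, \emph{Legendre transformations of
a class of generalized Frobenius manifolds and the associated integrable
hierarchies}, arXiv:2411.15496.

\bibitem{LWZ} S.-Q.~Liu, Z.~Wang, and Y.~Zhang, \emph{Variational bihamiltonian
cohomologies and integrable hierarchies III: linear reciprocal transformations},
arXiv:2305.10851.

\bibitem{LYZZ} S.-Q.~Liu, D.~Yang, Y.~Zhang, and J.~Zhou, \emph{On equivariant
Gromov--Witten invariants of resolved conifold with diagonal and anti-diagonal
actions}, Lett. Math. Phys. \textbf{112} (2022).

\bibitem{PPZ} R.~Pandharipande, A.~Pixton, and D.~Zvonkine, \emph{Relations on
$\overline{\mathcal M}_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc.
\textbf{28} (2015), 279--309.

\bibitem{PT} M.~Pavlov and S.~Tsarev, \emph{Tri-Hamiltonian structures of the
Egorov systems of hydrodynamic type}, arXiv:nlin/0306026.

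\bibitem{Ro} S.~Romano, \emph{4-dimensional Frobenius manifolds and
Painlev\'e VI}, arXiv:1209.3959.

\bibitem{SS} I.~A.~B.~Strachan and R.~Stedman, \emph{Generalized Legendre
transformations and symmetries of the WDVV equations}, arXiv:1610.05538.

\bibitem{T} C.~Teleman, \emph{The structure of 2D semi-simple field theories},
Invent. Math. \textbf{188} (2012), 525--588.

\bibitem{XYZ} D.~Xiong, J.~Yu, and J.~Zhou, \emph{All-genus equivalence between
$\bP^1$ and resolved conifold with diagonal and anti-diagonal actions via
topological recursion}, arXiv preprint, November 2026.

\bibitem{XZ} D.~Xiong and J.~Zhou, \emph{Eynard--Orantin topological recursion,
moduli-space Virasoro constraints, and semisimple CohFTs}, arXiv:2610.24980.

\bibitem{Y} D.~Yang, \emph{Analytic theory of Legendre-type transformations for
a Frobenius manifold}, arXiv:2311.04200.

\bibitem{YZ} D.~Yang and D.~Zagier, \emph{Mapping partition functions},
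arXiv:2308.03568.

\end{thebibliography}

\end{document}
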